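\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\e{\varepsilon}
\def\R{\mathbb{R}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cV{\mathcal{V}}
\def\wu{\overline{w}}
\def\wl{\underline{w}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\Large A short proof of regularity and asymptotic self-similarity for nearly radial laminar flames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Abrams and Choi on the flame propagation problem
$$u_t=\Delta u \ \hbox{ in } \{u>0\},\qquad |\nabla u|=1 \ \hbox{ on } \partial\{u>0\}.$$
If the support shrinks and the initial data is uniformly close to a radial function, then the free boundary is a $C^{1+\gamma,\gamma}$ graph after half of the extinction time, it becomes spherical at a geometric rate, and the solution becomes self-similar. We compare $u$ with one radial solution and then use one linearization lemma twice, at the shrinking ball and at a half space. The angular periodicity assumed by Abrams and Choi is not needed, except to place the focusing point at the origin.
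\end{abstract}

\section{Introduction}

Let $u_0\ge0$ be continuous and compactly supported in $\R^n$, $n\ge1$. We study the nonnegative solution of
$$
\left\{\begin{array}{ll}
u_t=\Delta u &\hbox{ in } \Omega(u):=\{u>0\},\\[3pt]
u=0,\ \ |\nabla u|=1 &\hbox{ on } \Gamma(u):=\partial\Omega(u)\cap\{t>0\},\\[3pt]
u(\cdot,0)=u_0. &
\end{array}\right.\leqno (P)
$$
The set $\Omega_t(u)=\{x:u(x,t)>0\}$ models a pocket of fresh gas, and $\Gamma_t(u)=\partial\Omega_t(u)$ is the flame which consumes it. The pocket disappears at a finite extinction time $T$.

\subsection{Background}

Caffarelli and V\'azquez [CV] constructed solutions of $(P)$ as limits of a semilinear equation. As in [AC], we work with these limit solutions, and assume that $u_0$ is $C^2$ on its support with
\begin{equation}\label{shrink}
\Delta u_0\le0 \hbox{ in }\{u_0>0\},\qquad |\nabla u_0|\le1\hbox{ on }\partial\{u_0>0\}.
\end{equation}
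The solution then decreases in time, and by Kim [K] it is unique and is a viscosity solution.

Galaktionov, Hulshof and V\'azquez [GHV] proved that radial solutions supported in a ball vanish in a self-similar way. The self-similar solution is stable, up to translations, under smooth small perturbations ([BHS], [BHL]). Recently Liu, Munoz and Zhao [LMZ] classified the radial self-similar profiles and studied Type I singularities of classical solutions. For rough non-radial data, Abrams and Choi [AC] proved asymptotic roundness, self-similarity and regularity when $u_0$ is a radial function plus a small perturbation which is periodic in angle with small period. We know of no other proof of their theorem.

\subsection{Main difficulties}

The initial free boundary may be irregular and far from a sphere, and small errors in the extinction time grow under rescaling. In [AC] this is handled by alternating an interior estimate and a boundary estimate on dyadic time intervals, with barriers built on Lipschitz approximations of $\Omega(u)$ that are refined along the way. That proof relies on the theory of caloric functions in Lipschitz domains [ACS], on the convergence theorem of [GHV], and on the regularity theory for domain variation solutions ([W2], [AW]).

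We use none of these results. A travelling wave and two dilations show that $u$ is close to a radial solution $V$. The normalized difference of $u$ and $V$ is caloric and bounded, so it converges in the interior. Its upper and lower limits are a subsolution and a supersolution of a Robin problem which agree almost everywhere, and therefore they agree on the boundary too. So we can linearize without knowing anything about the regularity of $\Gamma(u)$. At the shrinking ball only translations fail to decay, and this gives the asymptotics. At a half space the same argument gives the regularity.

Several ingredients are borrowed. Comparison with dilations is used for starshaped data by Petrosyan [P]. Improvement by linearization follows Savin [Sa] and De Silva [DS], with the relaxed limits of Barles and Perthame [BP] in place of their Harnack inequalities. Lemma~\ref{conv} is a uniform version of the result of [GHV], proved with the energy of Weiss [W1]. Lemma~\ref{spec} is known ([BHL], see also [LMZ]), and the function $G$ in our proof of it is used in [LMZ] for annular profiles.

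\subsection{Open problems}

Section 1.3 of [AC] asks whether the periodicity, or the smallness of the period, can be dropped. Theorem~\ref{main} answers both questions. The remaining question there, on large perturbations which may split the domain, is not addressed here.

\subsection{Main results}

Let $t_k=(1-2^{-k})T$, and let $U^+$ be the self-similar solution which vanishes at $(0,0)$ (see Lemma~\ref{profile}).

\begin{theorem}\label{main}
Let $u$ solve $(P)$ with $u_0=\phi_0+\rho$ satisfying \eqref{shrink}, where $\phi_0\ge0$ is radial with positive set $B_1(0)$, and $\rho\ge0$. Let $M>1$ satisfy
$$\{u_0>0\}\subset B_M(0),\qquad |\nabla u_0|\le M,\qquad \max\phi_0\ge1/M.$$
There are constants $\alpha(n,M)>0$, $C=C(n,M)$ and $h=h(n)\in(0,1)$ with the following property. If $\|\rho\|_\infty\le\alpha\le\alpha(n,M)$, then $u$ focuses at a single point $x_*$, with $|x_*|\le C\alpha$, and:
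\begin{itemize}
\item[(i)] There is a decreasing function $r(t)$ with $r(T)=0$ such that
$$\Gamma_t(u)\subset B_{(1+Ch^k\alpha)r(t)}(x_*)\setminus B_{r(t)}(x_*)\quad\hbox{for } t_k\le t\le t_{k+1},\ k\ge1.$$
\item[(ii)] There is a solution $v^*$ of $(P)$, radial about $x_*$, such that for $t_k\le t<T$ and $k\ge1$,
$$|u-v^*|\le C\alpha h^k\sqrt{T-t},\qquad |u-U^+(x-x_*,t-T)|\le Ch^k\sqrt{T-t}.$$
\item[(iii)] $\Gamma(u)\cap\{T/2<t<T\}$ is the graph, in polar coordinates about $x_*$, of a $C^{1+\gamma,\gamma}$ function with $\gamma=1/2$. Its space normal is H\"older continuous.
\item[(iv)] Every orthogonal map which preserves $u_0$ fixes $x_*$. If $n\ge2$ and $u$ is periodic in each spherical angle, with periods in $(0,\alpha]$, then $x_*=0$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark 1.} Theorem 1.1 of [AC] assumes in addition that $\rho$ is periodic in angle with period at most $\alpha$. Its conclusions are (i)--(iii) with center $0$, for $k\ge2$, with radial solutions $v_k$ depending on $k$ and no factor $\alpha$ in (ii), and with (iii) after a time $t_{k_0}$, $k_0\ge2$.

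\medskip

\noindent{\bf Remark 2.} The proof in [AC] uses that hypothesis through the periodicity of $u$ itself, and then (iv) gives the center $0$. For $n=2$, periodicity is invariance under a rotation, so it passes from $\rho$ to $u$. For $n=1$ it has to be read as evenness. For $n\ge3$, a shift of a polar angle is not an isometry, and periodicity of $\rho$ alone need not pass to $u$. In that case (i)--(iii) still hold, but the center cannot in general be $0$. An example is given in Remark 3.

\subsection{Outline of the paper}

Section~\ref{sec2} lists the results we quote. Section~\ref{sec3} treats radial solutions, and Section~\ref{sec4} shows that $u$ is close to one of them. The linearization is carried out in Section~\ref{sec5} and iterated in Section~\ref{sec6}. Section~\ref{sec7} completes the proof of Theorem~\ref{main}.

\section{Preliminary lemmas and notations}\label{sec2}

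\noindent$\bullet$ The constants $c,C>0$ depend only on $n$ and $M$, and $a\approx b$ means $ca\le b\le Ca$. We write $B_r=B_r(0)$, $Q_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$ and $Q_r=Q_r(0,0)$.

\medskip

\noindent$\bullet$ The dilations $u_\lambda(x,t)=\lambda^{-1}u(\lambda x,\lambda^2t)$ preserve solutions.

\medskip

\noindent$\bullet$ A {\it model} is a smooth function $V$, of either sign, with $V_t=\Delta V$ in $\{V\ge0\}$ and $|\nabla V|=1$ on $\{V=0\}$. Thus $V^+=\max(V,0)$ is a classical solution.

\medskip

\noindent$\bullet$ We say that $u$ is {\it $\e$-close} to a function $V$ on a set if
$$(V-\e)^+\le u\le(V+\e)^+$$
there. This controls both the values and the support of $u$.

\medskip

\noindent$\bullet$ A continuous $u\ge0$, caloric in $\Omega(u)$, is a {\it viscosity solution} if the following hold for smooth $\Phi$. Here touching at $X$ is required only near $X$ and up to the time of $X$.
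\begin{itemize}
\item[(V1)] If $\Phi$ touches $u$ from above in $\overline{\Omega(u)}$ at $X$, and $\Phi_t>\Delta\Phi$ at $X$, then $\Phi(X)=0$ and $|\nabla\Phi(X)|\ge1$.
\item[(V2)] If $\Phi$ touches $u$ from below at $X$, and $\Phi_t<\Delta\Phi$ at $X$, then $\Phi(X)=0$ and $|\nabla\Phi(X)|\le1$.
\end{itemize}

Besides linear parabolic theory [LSU], we quote three basic facts about $(P)$. The first two are also the starting point of [AC].

\begin{lemma}\label{basic} {\rm[CV], [K]} Under \eqref{shrink}, the limit solution of $(P)$ is unique, is nonincreasing in $t$, and is a viscosity solution.
\end{lemma}

From now on, {\it solution} means a viscosity solution which is nonincreasing in $t$ and has bounded support.

\begin{lemma}\label{cp} {\rm[K, Theorems 1.3 and 2.2]} Let $u$ and $v$ be solutions. If $u(\cdot,t')<v(\cdot,t')$ on $\overline{\Omega_{t'}(u)}$, then $u\le v$ for $t\ge t'$, as long as both are defined.
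\end{lemma}

\begin{lemma}\label{local} {\rm[BL]} Let $v_0$ be smooth and radial on a closed ball and positive inside, with $v_0=0$ and $v_0'=-1$ on the boundary. Then $(P)$ has a unique classical solution for a short time. It is radial, and it is $C^2$ in $x$ and $C^1$ in $t$ up to the free boundary and up to $t=0$.
\end{lemma}

For $t>0$ this solution is smooth up to the free boundary, by the change of variables in Step 2 of Lemma~\ref{radial}.

In the self-similar variables
\begin{equation}\label{ssv}
w(x,t)=\sqrt{-t}\,g(y,\tau),\qquad y=x/\sqrt{-t},\qquad \tau=-\log(-t),
\end{equation}
the heat equation for $w$ becomes $g_\tau=\cL g:=\Delta g-\frac12y\cdot\nabla g+\frac12g$. The following profile was found in [CV].

\begin{lemma}\label{profile}
There is exactly one pair $(f,R)$ with $f$ smooth and radial, $\cL f=0$ and $f>0$ in $B_R$, $f(R)=0$ and $f'(R)=-1$. It satisfies $f'<0$ for $r>0$, and $R^2>2n$. The function $U(x,t)=\sqrt{-t}\,f(|x|/\sqrt{-t})$ is a model for $t<0$, and $U_t<0$ on $\{U\ge0\}$.
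\end{lemma}

\begin{proof}
The smooth radial solutions of $\cL f=0$ are $f=\sum f_kr^{2k}$ with
\begin{equation}\label{rec}
f_{k+1}=\frac{k-1/2}{(2k+2)(2k+n)}\,f_k .
\end{equation}
If $f_0>0$, then $f_k<0$ for all $k\ge1$. So $f$ decreases and has one zero $R$, and $f'(R)=-1$ determines $f_0$. Replacing $2k+n$ by $n$ in \eqref{rec} gives the series of $f_0\sqrt{1-r^2/(2n)}$. Hence $f(\sqrt{2n})>0$. Finally, $U_t=-(f-rf')/(2\sqrt{-t})$.
\end{proof}

\section{Uniform estimates on radial solutions}\label{sec3}

Let $\cR$ be the family of maximal classical solutions $v$ whose data $v_0$ are as in Lemma~\ref{local} on a ball $B_{s_0}$, with
$$1\le s_0\le M,\qquad \Delta v_0\le0,\qquad |v_0'|\le2M,\qquad v_0(0)\ge1/(2M).$$
Let $[0,T_v)$ be the interval of existence, $s(t)$ the radius of the support, and $m(t)=v(0,t)$.

By the maximum principle, $|\nabla v|\le2M$. Differentiating the boundary conditions gives $s'=v_t$ and $\partial_rv_t+v_{rr}v_t=0$ at $r=s(t)$. The maximum principle for this Robin condition gives $\Delta v=v_t\le0$. So $s$ is nonincreasing, and $-r^{n-1}v_r$ is nonnegative and nondecreasing in $r$. It follows that
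\begin{equation}\label{slope}
-v_r\ge c\,(m/s)^n\quad\hbox{ where } 0<v\le m/2 .
\end{equation}
Indeed, $v$ drops by at least $m/4$ between the radius $m/(8M)$ and such a point, so $-v_r\ge m/(4s)$ somewhere in between.

\begin{lemma}\label{radial}
For $v\in\cR$ we have $T_v\approx1$ and $m(t)\approx s(t)\approx\sqrt{T_v-t}$. Moreover,
$$|\nabla^i\partial_t^jv|\le C_{ij}\,s(t)^{1-i-2j}\quad\hbox{ in }\Omega(v)\cap\{t\ge T_v/8\},$$
where $C_{ij}$ depends only on $i,j,n,M$.
\end{lemma}

\begin{proof}
1. {\it Proof of $m\approx s$.} Clearly $m\le2Ms$. The mass $N(t)=\int v\,dx$ satisfies
$$cm^{n+1}\le N\le Cms^n,\qquad N'=-|\partial B_1|\,s^{n-1}.$$
So $m\ge c$ up to some time $\bar t=\bar t(n,M)>0$. It remains to bound $m/s$ from below at a time $t\ge\bar t$ at which $m/s$ attains its minimum over $[0,t]$. Put $\beta=\bar t/(2M^2)$ and $t'=t-\beta s(t)^2$. The Harnack inequality in $B_{s(t)}\times(t-2\beta s(t)^2,t]$ gives $m(t')\le Cm(t)$. By the choice of $t$, also $s(t')\le Cs(t)$. Hence
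$$cs(t)^{n+1}\le N(t')-N(t)\le Cm(t')s(t')^n\le Cm(t)s(t)^n,$$
as required. Now $N\approx s^{n+1}$, so $-(N^{2/(n+1)})'\approx1$, and
\begin{equation}\label{ss}
s(t')^2\approx s(t)^2+(t-t')\quad\hbox{ for }0\le t'\le t<T_v.
\end{equation}

2. {\it Derivatives.} Fix $\delta>0$ and a time $t\ge\delta$, and dilate so that $s(t)=1$. By \eqref{ss}, $m\approx s\approx1$ on a preceding time interval of length $\delta/M^2$. Where $v\ge c$, interior estimates bound all derivatives. Near the free boundary, \eqref{slope} allows us to define $\xi(z,t)\approx1$ by $v(\xi,t)=z$ for $0\le z\le c$. Then $\xi_t=\xi_{zz}/\xi_z^2-(n-1)/\xi$, so $q=\xi_z$ satisfies
$$q_t=(q^{-2}q_z)_z+(n-1)\xi^{-2}q,\qquad q(0,t)=-1,\qquad -q\approx1.$$
This is a uniformly parabolic equation with constant Dirichlet data on a fixed boundary. The De Giorgi--Nash estimate and repeated Schauder estimates bound all derivatives of $q$ and $\xi$. This proves the derivative bounds for $t\ge\delta$, with constants depending on $\delta$.

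3. By \eqref{ss}, $T_v<\infty$. If $s$ did not tend to $0$ at $T_v$, Step 2 and Lemma~\ref{local} would continue the solution. So \eqref{ss} gives $s(t)^2\approx T_v-t$ and $T_v\approx1$. Now take $\delta=T_v/8$.
\end{proof}

To each $v\in\cR$ we attach a model $V$ on $\R^n\times[-7T_v/8,0)$ with
$$V^+(x,t)=v(x,t+T_v).$$
To do so, write $v=sF(|x|/s,t)$, and extend $F(\cdot,t)$ beyond $1$ by a fixed linear operator which is bounded in every $C^k$ norm [Se]. Then join it to the constant $-1$ by a fixed cutoff, so near $1$ that $F'\le-1/2$ on the transition interval. This construction commutes with dilations and smooth limits. We redefine the negative part of $U$ in the same way. With $s=s(t+T_v)$, Lemma~\ref{radial} and \eqref{slope} give, on all of $\R^n$,
\begin{equation}\label{bounds}
|\nabla^i\partial_t^jV|\le C_{ij}(-t)^{(1-i-2j)/2},\qquad |V|\ge c\min\{\,||x|-s|,\ s\}.
\end{equation}
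Also $\nabla V=0$ for $|x|\ge2s$.

\begin{lemma}\label{conv}
As $\lambda\to0$, $V_\lambda\to U$ with all derivatives on $\R^n\times I$, for every compact $I\subset(-\infty,0)$. The convergence is uniform over $v\in\cR$.
\end{lemma}

\begin{proof}
Take any sequence in $\cR$ and any $\lambda_j\to0$. By \eqref{bounds}, a subsequence of the dilated models converges to a radial model defined for all $t<0$. In the variables \eqref{ssv} the limit is a function $g(y,\tau)$, $\tau\in\R$, with bounded derivatives, which is positive on a ball of radius $\approx1$. The energy
$$E(\tau)=\int_{\{g>0\}}\Big(|\nabla g|^2-\frac{g^2}2+1\Big)e^{-|y|^2/4}\,dy$$
is bounded. On the free boundary, $g_r=-1$ and the normal velocity is $g_\tau$. So the boundary terms in $E'$ cancel, and
$$E'(\tau)=-2\int_{\{g>0\}}g_\tau^2\,e^{-|y|^2/4}\,dy.$$
Hence $g$ tends to stationary solutions along some sequences $\tau\to+\infty$ and $\tau\to-\infty$. By Lemma~\ref{profile} both are $f$. So $E$ is constant, $g$ is stationary, and the limit is $U$.
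\end{proof}

\section{$\alpha$-closeness to a radial solution}\label{sec4}

\begin{lemma}\label{trap}
Let $\delta>0$, and let $u$ be as in Theorem~\ref{main}, with $\alpha>0$ small in terms of $n,M,\delta$. There is $v\in\cR$ such that $u$ is $C(n,M,\delta)\alpha$-close to $V(x,t-T_v)$ for $T_v/4\le t\le T_v-\delta$.
\end{lemma}

\begin{proof}
1. {\it Choice of $v$.} Let $B_{s_0}$ be the largest ball about $0$ in $\{u_0>0\}$. Put $\phi(r)=\min_{|x|=r}u_0$ for $r\le s_0$, and $\phi=0$ for $r>s_0$. Then $\phi_0\le\phi\le u_0\le\phi+\alpha$. As the infimum of the rotations of $u_0$, $\phi$ is $M$-Lipschitz and superharmonic in $B_{s_0}$. So $-r^{n-1}\phi'$ is nonnegative and nondecreasing. It is at most $s_0^{n-1}$, because $|\nabla u_0|\le1$ at a zero of $u_0$ on $\partial B_{s_0}$.

Approximate $-r^{n-1}\phi'$ almost everywhere by smooth nondecreasing functions which vanish near $0$, equal $s_0^{n-1}$ near $s_0$, and are at most $2Mr^{n-1}$. Dividing by $r^{n-1}$ and integrating from $s_0$, we obtain the data of some $v\in\cR$ with
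\begin{equation}\label{data}
|u_0-v_0|\le2\alpha\quad\hbox{ in }\R^n.
\end{equation}

2. {\it The outer part burns by the time $t_\alpha=8(M-1)\alpha$.} For a unit vector $e$, let
$$\Phi=2\alpha(1-\exp\zeta),\qquad \zeta=\frac1{4\alpha}\Big(x\cdot e-M+\frac t{8\alpha}\Big)-1.$$
Then $\Phi_t>\Delta\Phi$, and $|\nabla\Phi|=1/2$ on $\{\Phi=0\}$. Consider the set $\overline{\Omega(u)}\cap\{x\cdot e\ge1,\ t\le t_\alpha\}$. There $u\le u_0\le\alpha$, while $\zeta\le-1$ and $\Phi>\alpha$ if $t=0$ or $x\cdot e=1$. By (V1) there is no first contact, so $u<\Phi$ on this set. In particular $\zeta<0$ on it. Since $e$ is arbitrary, $\Omega_{t_\alpha}(u)\subset B_{1+4\alpha}$.

3. {\it Dilations.} By \eqref{slope}, $v_0-rv_0'\ge c$ in $B_{s_0}$. So for $\lambda$ near $1$, $v_\lambda(x,0)$ is nonincreasing in $\lambda$, with derivative at most $-c$ while $\lambda|x|<s_0$. By \eqref{data} and Step 2, for $C$ large,
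$$v_{1+C\alpha}(\cdot,0)<u_0\ \hbox{ on }\overline{B}_{s_0/(1+C\alpha)},\qquad u(\cdot,t_\alpha)\le u_0<v_{1-C\alpha}(\cdot,0)\ \hbox{ on }\overline B_{1+4\alpha}.$$
Lemma~\ref{cp} gives $v_{1+C\alpha}(x,t)\le u(x,t)\le v_{1-C\alpha}(x,t-t_\alpha)$ for $t_\alpha\le t\le T_v-\delta$. The lemma follows from the first derivative bounds in \eqref{bounds}.
\end{proof}

\section{Linearization at the free boundary}\label{sec5}

Let $V_j$ and $V$ be models in an open set $D\subset\R^{n+1}$, with $V_j\to V$ in $C^\infty_{loc}(D)$. Let $u_j$ be viscosity solutions in $D$ which are $K\e_j$-close to $V_j$, where $K$ is fixed and $\e_j\to0$. Put $w_j=(u_j-V_j)/\e_j$. On $\{V\ge0\}$ define the relaxed limits
$$\wu(X)=\limsup_{\substack{j\to\infty,\ Y\to X\\ Y\in\overline{\Omega(u_j)}}}w_j(Y),\qquad \wl(X)=\liminf_{j\to\infty,\ Y\to X}w_j(Y).$$
They are upper and lower semicontinuous, respectively. On $\{V=0\}$ let $\nu=-\nabla V$ be the outer normal, and put
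$$\mathcal B\psi=\psi_\nu+V_{\nu\nu}\psi.$$

\begin{lemma}\label{lin}
After passing to a subsequence, the following hold.
\begin{itemize}
\item[(i)] $-K\le\wl\le\wu\le K$. In $\{V>0\}$, $\wl$ and $\wu$ are equal and caloric.
\item[(ii)] Let a smooth $\psi$ touch $\wu$ from above at $X\in\{V=0\}$, in a full space-time neighborhood relative to $\{V\ge0\}$. Then $\psi_t\le\Delta\psi$ or $\mathcal B\psi\le0$ at $X$. If $\psi$ touches $\wl$ from below, then $\psi_t\ge\Delta\psi$ or $\mathcal B\psi\ge0$ at $X$.
\item[(iii)] Let $S\subset D$ be compact, $\psi$ continuous and $\delta>0$. If $\psi-\delta<\wl\le\wu<\psi+\delta$ on $S\cap\{V\ge0\}$, then $u_j$ is $\delta\e_j$-close to $V_j+\e_j\psi$ on $S$ for large $j$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $w_j\ge-K$ in $D$ and $w_j\le K$ on $\overline{\Omega(u_j)}$. On compact subsets of $\{V>0\}$, $w_j$ is caloric for large $j$, so a subsequence converges locally uniformly there. This proves (i). On compact subsets of $\{V<0\}$, $u_j=0$ for large $j$ and $w_j\to+\infty$. So under the hypothesis of (iii), for large $j$ we have $w_j>\psi-\delta$ on $S$ and $w_j<\psi+\delta$ on $S\cap\overline{\Omega(u_j)}$. This proves (iii).

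Let $\psi$ touch $\wu$ from above at $X$, with $\psi_t>\Delta\psi$ there. We may assume that the contact is strict. Along a subsequence, $w_j-\psi$ has a local maximum $c_j\to0$, relative to $\overline{\Omega(u_j)}$, at points $X_j\to X$. Thus
$$\Phi_j=V_j+\e_j(\psi+c_j)$$
touches $u_j$ from above in $\overline{\Omega(u_j)}$ at $X_j$. Since $\Phi_j(X_j)\ge0$, the point $X_j$ is within $O(\e_j)$ of $\{V_j\ge0\}$, where $(\partial_t-\Delta)V_j$ vanishes together with its derivatives. Hence $(\partial_t-\Delta)V_j(X_j)=O(\e_j^2)$, and $(\partial_t-\Delta)\Phi_j(X_j)>0$ for large $j$.

By (V1), $\Phi_j(X_j)=0$ and $|\nabla\Phi_j(X_j)|\ge1$. The first relation says that the signed spatial distance from $\{V_j=0\}$ to $X_j$, in the outer direction, is $\e_j\psi(X)+o(\e_j)$. So $|\nabla V_j(X_j)|^2=1-2\e_j(V_{\nu\nu}\psi)(X)+o(\e_j)$, and
$$1\le|\nabla\Phi_j(X_j)|^2=1-2\e_j\mathcal B\psi(X)+o(\e_j).$$
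Therefore $\mathcal B\psi(X)\le0$. For $\wl$, take local minima of $w_j-\psi$ in $D$ and use (V2) in the same computation.
\end{proof}

For $V=U$, in the variables \eqref{ssv}, the linearized problem is
\begin{equation}\label{robin}
g_\tau=\cL g\ \hbox{ in }B_R,\qquad g_r+\kappa g=0\ \hbox{ on }\partial B_R,\qquad \kappa=f''(R).
\end{equation}
With this boundary condition, $\cL$ is self-adjoint in $L^2(B_R,e^{-|y|^2/4}dy)$, and its eigenvalues tend to $-\infty$. The solutions $U_t$ and $\partial_iU$ correspond to the eigenfunctions $f-rf'$ and $\partial_if$, with eigenvalues $1$ and $1/2$.

\begin{lemma}\label{spec}
There is $\mu=\mu(n)\in(0,1/2]$ such that $\cL\le-2\mu$ on the orthogonal complement of $f-rf',\partial_1f,\dots,\partial_nf$.
\end{lemma}

\begin{proof}
Otherwise the complement contains an eigenfunction $g(r)Y$ with eigenvalue $\Lambda\ge0$, where $Y$ is a spherical harmonic of some degree $\ell$. Since $f>0$, the top Dirichlet eigenvalue of $\cL$ is $0$ on $B_R$, and it is negative on smaller balls. So $g$ has no zero in $(0,R)$, and we may take $g>0$. Then $g(R)>0$, since otherwise $g(R)=g'(R)=0$. The cases $\ell=0,1$ are excluded by orthogonality, because $f-rf'$ and $-f'$ are positive.

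Let $\ell\ge2$, and let $\cL_2=\cL-2n/r^2$ act on radial functions. Then
$$\cL_2g=\Lambda g+\big(\ell(\ell+n-2)-2n\big)g/r^2\ge0.$$
By \eqref{rec}, the function
$$G:=-f-\frac{2n}rf'=-(n+1)\sum_{k\ge1}\frac{2k}{2k+n}f_kr^{2k}$$
is positive for $r>0$ and solves $\cL_2G=0$. At $r=R$ we have $G'+\kappa G=1-2n/R^2>0$. With $p(r)=r^{n-1}e^{-r^2/4}$, Green's formula gives the contradiction
$$0\le\int_0^RG\,(\cL_2g)\,p\,dr=-\big(p\,g\,(G'+\kappa G)\big)(R)<0.\qedhere$$
\end{proof}

\section{Improvement of closeness near the extinction time}\label{sec6}

For small $\lambda_0>0$, let $\cV$ consist of $U$ and of all $V_\lambda$ with $v\in\cR$ and $\lambda\le\lambda_0$. These models are defined for $-2\le t<0$ and satisfy \eqref{bounds}.

\begin{lemma}\label{improve}
There are $\eta\in(0,1/8)$ and $\e_0,\lambda_0>0$, depending only on $n$ and $M$, with the following property. Let a solution $u$ be $\e$-close to $V\in\cV$ at $t=-1$, with $0<\e\le\e_0$. Then
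\begin{itemize}
\item[(i)] $u$ is $C\e$-close to $V$ for $-1\le t\le-\eta/2$;
\item[(ii)] for some $(a,b)\in\R^n\times\R$ with $|a|+|b|\le C$, the solution $u(x+\e a,t+\e b)$ is $\eta^{1/2+\mu}\e$-close to $V$ at $t=-\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
The constants $K$, $C_1$, $C_2$ below do not depend on $\eta$.

1. By Lemmas~\ref{profile} and \ref{conv}, if $\lambda_0$ is small then $V_t\le-c$ on $\{V\ge-c\}$ for $-2\le t\le-1/2$. So for a large constant $K$, Lemma~\ref{cp} applies at $t=-1$ and gives
$$V^+(x,t+K\e)\le u(x,t)\le V^+(x,t-K\e).$$
By \eqref{bounds}, $u$ is $C_1\e/\sqrt{-t}$-close to $V$ for $-1\le t\le-2K\e$. This gives (i) once $\eta$ is fixed.

2. Suppose that (ii) fails, with the constant $C_2$ and the value of $\eta$ chosen below, for sequences $u_j$, $V_j$ with $\e_j\to0$ and $\lambda_0\to0$. Then $V_j\to U$. Apply Lemma~\ref{lin} in $\R^n\times(-1,-\eta/4)$. Let $\overline g$ and $\underline g$ correspond to $\wu$ and $\wl$ under \eqref{ssv}, and let $\tau_0=\log2$.

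Let $z$ be the classical solution of \eqref{robin} with continuous data $z(\cdot,\tau_0)\ge\overline g(\cdot,\tau_0)$. Then $\overline g\le z$ for $\tau\ge\tau_0$. Indeed, $Z=\exp(A|y|^2+A'\tau)$ is a strict supersolution of both conditions in \eqref{robin} for suitable $A,A'$. So by Lemma~\ref{lin}(i) and (ii), the function $(\overline g-z)/Z-\delta/(\tau_1-\tau)$ has no positive maximum on $\overline B_R\times[\tau_0,\tau_1)$, for any $\delta>0$ and any admissible $\tau_1$.

Let the data of $z$ decrease to $\overline g(\cdot,\tau_0)$, and argue in the same way from below. For $\tau>\tau_0$ we get
$$e^{(\tau-\tau_0)\cL}\underline g(\cdot,\tau_0)\le\underline g(\cdot,\tau)\le\overline g(\cdot,\tau)\le e^{(\tau-\tau_0)\cL}\overline g(\cdot,\tau_0)\quad\hbox{ on }\overline B_R.$$
The two initial functions differ only on $\partial B_R$, which has measure zero. So equality holds throughout. Thus, for $t>-1/2$, $w:=\wu=\wl$ corresponds to a solution of \eqref{robin} with data bounded by $2C_1$.

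3. Expand this solution in eigenfunctions. By Lemma~\ref{spec} and the $L^2$--$L^\infty$ smoothing estimate, there is $(a,b)$ with $|a|+|b|\le C_2$ and
\begin{equation}\label{expand}
|w+a\cdot\nabla U+bU_t|\le C_2(-t)^{1/2+2\mu}\quad\hbox{ for }t\ge-1/4.
\end{equation}
Choose $\eta$ so that $C_2(2\eta)^{1/2+2\mu}<\frac12\eta^{1/2+\mu}$. By Lemma~\ref{lin}(iii), for large $j$ the solution $u_j$ is $\frac12\eta^{1/2+\mu}\e_j$-close on $\overline B_R\times[-2\eta,-\eta/2]$ to
$$V_j-\e_j(a\cdot\nabla U+bU_t)=V_j(x-\e_ja,t-\e_jb)+o(\e_j).$$
Outside $B_R$ we have $u_j=0$ and $V_j\le-c$ at these times. So (ii) holds for large $j$, a contradiction.
\end{proof}

\begin{proposition}\label{iterate}
There is $\e_1=\e_1(n,M)>0$ with the following property. Let a solution $u$ be $\e$-close to $V\in\cV$ at $t=-1$, with $0<\e\le\e_1$. Then $u$ vanishes at a single point $(x_*,T)$, with $|x_*|+|T|\le C\e$. For $-1\le t<T$, it is $C\e(T-t)^{1/2+\mu}$-close to $V(x-x_*,t-T)$.
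\end{proposition}

\begin{proof}
Put $d_k=\eta^k$ and $(x_0,T_0)=(0,0)$. Suppose that $u$ is $\e d_k^{1/2+\mu}$-close to $V(x-x_k,t-T_k)$ at the time $T_k-d_k$. Apply Lemma~\ref{improve} after dilating by $\sqrt{d_k}$ about $(x_k,T_k)$, noting that $V_{\sqrt{d_k}}\in\cV$. Part (ii) gives the same statement for $k+1$, with
$$|x_{k+1}-x_k|\le C\e d_k^{1/2+\mu},\qquad |T_{k+1}-T_k|\le C\e d_k^{1+\mu}.$$
So $(x_k,T_k)$ tends to a limit $(x_*,T)$, and $|x_k-x_*|$ and $|T_k-T|$ obey bounds of the same form.

By part (i), $u$ is $C\e d_k^{1/2+\mu}$-close to $V(x-x_k,t-T_k)$ on $I_k=[T_k-d_k,\,T_k-d_{k+1}/2]$. If $\e_1$ is small, these intervals cover $[-1,T)$, and $T-t\approx d_k$ on $I_k$. By \eqref{bounds}, replacing $(x_k,T_k)$ by $(x_*,T)$ adds an error $C\e d_k^{1/2+\mu}$. This proves the estimate. It shows that $x_*\in\Omega_t(u)\subset B_{C\sqrt{T-t}}(x_*)$ for $t<T$, so $u$ vanishes at $(x_*,T)$.
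\end{proof}

\section{Regularity of $\Gamma(u)$; Proof of the main theorem}\label{sec7}

We now apply Lemma~\ref{lin} at a half space.

\begin{lemma}\label{flat}
There are $\sigma\in(0,1/2)$ and $\e_2>0$, depending only on $n$, with the following property. Let $u$ be a viscosity solution in $Q_1$ with $(0,0)\in\partial\Omega(u)$. Suppose that $u$ is $\e$-close to $x\cdot e$ in $Q_1$, where $|e|=1$ and $0<\e\le\e_2$. Then $u$ is $\sigma^{3/2}\e$-close to $x\cdot e'$ in $Q_\sigma$, for a unit vector $e'$ with $|e'-e|\le C\e$.
\end{lemma}

\begin{proof}
Take counterexamples $u_j$ with $\e_j\to0$ and $e=e_n$, and apply Lemma~\ref{lin} with $V_j=x_n$. Here $\mathcal B\psi=-\partial_n\psi$. Extend $\wu$ and $\wl$ evenly in $x_n$.

Then $\wu$ is subcaloric. To see this, let $\psi$ touch it strictly from above at a point $X\in\{x_n=0\}$. We may take $\psi$ even in $x_n$. For small $\delta>0$, the function $\psi-\delta x_n$, plus a constant, touches $\wu$ from above in $\{x_n\ge0\}$ at a point $X_\delta$, and $X_\delta\to X$. Since $\mathcal B(\psi-\delta x_n)=\delta>0$, Lemma~\ref{lin} gives $\psi_t\le\Delta\psi$ at $X_\delta$, and hence at $X$. In the same way, $\wl$ is supercaloric.

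The two functions agree off $\{x_n=0\}$, so they agree almost everywhere on the parabolic boundary of $Q_{3/4}$. By comparison, both are equal in $Q_{3/4}$ to one caloric function $w$. It is even in $x_n$, $|w|\le1$, and $w(0,0)=0$ because $w_j(0,0)=0$. So $a=\nabla w(0,0)$ is orthogonal to $e_n$, $|a|\le C$, and
$$|w-a\cdot x|\le C\sigma^2<\tfrac12\sigma^{3/2}\quad\hbox{ on }\overline Q_\sigma$$
for a small $\sigma=\sigma(n)$. Since $|e_n+\e_ja|=1+O(\e_j^2)$, Lemma~\ref{lin}(iii) gives the conclusion for large $j$, with $e'$ the direction of $e_n+\e_ja$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{conv}, fix a small $\lambda=\lambda(n,M)\le\lambda_0$ such that $|V_\lambda-U|\le\e_1/2$ at $t=-1$ for every $v\in\cR$. Take $v$ from Lemma~\ref{trap} with $\delta=\lambda^2$. At $t=-1$ the solution $\lambda^{-1}u(\lambda x,T_v+\lambda^2t)$ is $C\alpha$-close to $V_\lambda$. If $\alpha(n,M)$ is small, it is therefore $\e_1$-close to $U$.

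Apply Proposition~\ref{iterate} with $V_\lambda$ and with $U$. Both give the point $(x_*,T)$ at which $u$ vanishes. We obtain $|x_*|+|T-T_v|\le C\alpha$ and, for $T/3\le t<T$,
\begin{align}
&u\hbox{ is $C\alpha(T-t)^{1/2+\mu}$-close to }V(x-x_*,t-T),\label{final}\\
&u\hbox{ is $C(T-t)^{1/2+\mu}$-close to }U(x-x_*,t-T).\label{finalU}
\end{align}
(For $t\le T_v-\lambda^2$, \eqref{final} follows from Lemma~\ref{trap} and \eqref{bounds}, and \eqref{finalU} holds for large $C$ because $u$ and $U$ are bounded.) Put $h=2^{-\mu}$, so that $(T-t)^\mu\le Ch^k$ for $t\ge t_k$.

\medskip

(i) By \eqref{final} and \eqref{bounds}, $\Gamma_t(u)$ lies within $C\alpha(T-t)^{1/2+\mu}$ of a sphere about $x_*$ of radius $\approx\sqrt{T-t}$. Let $r(t)$ be the radius of the largest ball about $x_*$ in $\Omega_t(u)$. It is nonincreasing, and (i) follows. (For a strictly decreasing radius, use $r-\alpha tr^2$ instead.)

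\medskip

(ii) This follows from \eqref{final} and \eqref{finalU}, with $v^*=V^+(x-x_*,t-T)$.

\medskip

(iii) Let $X=(x',t')\in\Gamma(u)$ with $T/2\le t'<T$. Put $e=(x_*-x')/|x_*-x'|$ and $L=\delta\sqrt{T-t'}$, with $\delta$ small. By \eqref{final}, \eqref{bounds} and Taylor's formula, $u$ is $\e L$-close to $(x-x')\cdot e$ in $Q_L(X)$, where $\e=C(\delta+\alpha/\delta)$. We make $\e$ small by choosing first $\delta$ and then $\alpha(n,M)$. Iterating Lemma~\ref{flat}, we find a unit vector $e(X)$ with $|e(X)-e|\le C\e\le1/2$ such that
\begin{equation}\label{c1}
u\hbox{ is $C\e L^{-1/2}d^{3/2}$-close to $(x-x')\cdot e(X)$ in $Q_d(X)$, for all }d\le L.
\end{equation}
So at each point where a ray from $x_*$ meets $\Gamma(u)$, it passes from $\Omega(u)$ to the exterior of $\overline{\Omega(u)}$. Hence it meets $\Gamma(u)$ exactly once at each time, and $\Gamma(u)$ is a polar graph.

Let $X'=(x'',t'')\in\Gamma(u)$ be at a small parabolic distance $d$ from $X$. Applying \eqref{c1} at both points gives
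$$|e(X)-e(X')|\le C(d/L)^{1/2},\qquad |(x''-x')\cdot e(X)|\le CL^{-1/2}d^{3/2}.$$
Thus the space normal is H\"older continuous, and the graph is locally $C^{3/2}$ in space and $C^{3/4}$ in time.

\medskip

(iv) By uniqueness, an orthogonal map which preserves $u_0$ preserves the sets $\Omega_t(u)$. They shrink to $x_*$, so it fixes $x_*$. If $x_*\ne0$, the oscillation of the first spherical angle on $\Omega_t(u)$ tends to $0$ as $t\to T$. This is impossible if $u$ has a period in $(0,\alpha]$ in that angle.
\end{proof}

\noindent{\bf Remark 3.} Here is the example announced in Remark 2. Let $n=3$, let $\theta$ be the angle with the $x_1$-axis, and let $N\ge2\pi/\alpha$ be odd. At $t=-1$ take the data
$$U^+(x,-1)+\e\chi(|x|)(1+\cos N\theta),\qquad 0\le\chi\in C_c^\infty(0,R),\quad\chi\not\equiv0.$$
Recall that $\Delta U<0$ on $\{U\ge0\}$. So for small $\e$, after a dilation, these data satisfy the hypotheses of Theorem~\ref{main}, and $\rho$ has period at most $\alpha$ in both angles. As $\e\to0$, $(u-U)/\e$ tends to the solution $w$ of the linearized problem with data $\chi(1+\cos N\theta)$. Projecting these data on $\partial_1f$ shows that the coefficient $a_1$ in \eqref{expand} is a nonzero multiple of
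$$\int_0^\pi(1+\cos N\theta)\cos\theta\sin\theta\,d\theta=\frac2{4-N^2}\ne0.$$
Step 3 of Lemma~\ref{improve} works for every small $\eta$. Proposition~\ref{iterate}, applied at the scale $\sqrt\eta$, then gives $\limsup_{\e\to0}|x_*/\e-a|\le C\eta^{1/2}$. Hence $x_*/\e\to a$, and $x_*\ne0$ for small $\e$.

\begin{thebibliography}{[GHV]}

\bibitem[AC]{ac} J. R. Abrams and S. Choi, Regularity and asymptotic behavior of laminar flames in higher dimensions, arXiv:1911.06916 (2019).

\bibitem[ACS]{acs} I. Athanasopoulos, L. Caffarelli and S. Salsa, Caloric functions in Lipschitz domains and the regularity of solutions to phase transition problems, {\em Ann. of Math.} {\bf 143} (1996), 413--434.

\bibitem[AW]{aw} J. Andersson and G. Weiss, A parabolic free boundary problem with Bernoulli type condition on the free boundary, {\em J. Reine Angew. Math.} {\bf 627} (2009), 213--235.

\bibitem[BHL]{bhl} C.-M. Brauner, J. Hulshof and A. Lunardi, A general approach to stability in free boundary problems, {\em J. Differential Equations} {\bf 164} (2000), 16--48.

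\bibitem[BHS]{bhs} C.-M. Brauner, J. Hulshof and C. Schmidt-Lain\'e, The saddle point property for focusing selfsimilar solutions in a free boundary problem, {\em Proc. Amer. Math. Soc.} {\bf 127} (1999), 473--479.

\bibitem[BL]{bl} O. Baconneau and A. Lunardi, Smooth solutions to a class of free boundary parabolic problems, {\em Trans. Amer. Math. Soc.} {\bf 356} (2004), 987--1005.

\bibitem[BP]{bp} G. Barles and B. Perthame, Discontinuous solutions of deterministic optimal stopping time problems, {\em RAIRO Mod\'el. Math. Anal. Num\'er.} {\bf 21} (1987), 557--579.

\bibitem[CV]{cv} L. Caffarelli and J. V\'azquez, A free-boundary problem for the heat equation arising in flame propagation, {\em Trans. Amer. Math. Soc.} {\bf 347} (1995), 411--441.

\bibitem[DS]{ds} D. De Silva, Free boundary regularity for a problem with right hand side, {\em Interfaces Free Bound.} {\bf 13} (2011), 223--238.

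\bibitem[GHV]{ghv} V. Galaktionov, J. Hulshof and J. V\'azquez, Extinction and focusing behaviour of spherical and annular flames described by a free boundary problem, {\em J. Math. Pures Appl.} {\bf 76} (1997), 563--608.

\bibitem[K]{k} I. Kim, A free boundary problem arising in flame propagation, {\em J. Differential Equations} {\bf 191} (2003), 470--489.

\bibitem[LMZ]{lmz} H. Liu, S. Munoz and Z. Zhao, Singularity formation and self-shrinkers for the parabolic Bernoulli problem, arXiv:2608.22574 (2026).

\bibitem[LSU]{lsu} O. Ladyzhenskaya, V. Solonnikov and N. Ural'tseva, {\em Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem[P]{p} A. Petrosyan, On existence and uniqueness in a free boundary problem from combustion, {\em Comm. Partial Differential Equations} {\bf 27} (2002), 763--789.

\bibitem[Sa]{sa} O. Savin, Small perturbation solutions for elliptic equations, {\em Comm. Partial Differential Equations} {\bf 32} (2007), 557--578.

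\bibitem[Se]{se} R. Seeley, Extension of $C^\infty$ functions defined in a half space, {\em Proc. Amer. Math. Soc.} {\bf 15} (1964), 625--626.

\bibitem[W1]{w1} G. Weiss, Self-similar blow-up and Hausdorff dimension estimates for a class of parabolic free boundary problems, {\em SIAM J. Math. Anal.} {\bf 30} (1999), 623--644.

\bibitem[W2]{w2} G. Weiss, A singular limit arising in combustion theory: fine properties of the free boundary, {\em Calc. Var.} {\bf 17} (2003), 311--340.

\end{thebibliography}
\end{document}
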